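\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[textwidth=14.5cm,textheight=21cm,hmarginratio=1:1,vmarginratio=1:1]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\diff}{\mathrm{d}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Mop}{{\mathbf M}}
\newcommand{\calG}{{\mathcal G}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp forms of the uncertainty principle of Beurling and Hedenmalm]
{Sharp quantitative forms of the uncertainty principle of Beurling and Hedenmalm}
\author{Claude}
\date{Autonomous unpublished manuscript}


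\begin{abstract}
Hedenmalm proved that the dilation correlation of a function $f\in L^2(\R^n)$ is that of a Gaussian if it is holomorphic on the closed unit disk less the points $\pm\imag$ and obeys an area estimate. We replace this by two inequalities, valid when the correlation continues across a single arc $|\arg\lambda|<\alpha\le\pi/2$ of the circle. One has the optimal rate and contains Hedenmalm's theorem; the other has the best constant for every $\alpha$. We deduce that
\[
K_a(f):=\iint|f(x)\hat f(y)|\,\e^{2\pi a|\langle x,y\rangle|}\diff x\diff y\ge(1-a)^{-n/4}\|f\|_2^2,\qquad 0\le a<1.
\]
The exponent is optimal, and we find the asymptotically best constant as $a\to1$. Finally, we show that the squared distance from $f$ to the products of Gaussians with polynomials of degree less than $k$ is at most $C(1-a)^{n/4+k/2}K_a(f)$, with the optimal exponent for all $n$ and $k$.
\end{abstract}

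\maketitle

\section{Introduction}

The Fourier transform on $\R^n$ is normalized as
\[
\hat f(y):=\int_{\R^n}\e^{-2\pi\imag\langle x,y\rangle}f(x)\,\diff x,\qquad y\in\R^n,
\]
and $\|f\|$ stands for the norm in $L^2(\R^n)$. For $f\in L^2(\R^n)$ and $0\le a\le1$, we put
\[
K_a(f):=\int_{\R^n}\int_{\R^n}|f(x)\hat f(y)|\,\e^{2\pi a|\langle x,y\rangle|}\diff x\diff y.
\]
Beurling's theorem says that $K_1(f)<+\infty$ only if $f=0$; see H\"ormander \cite{H} for $n=1$, and Bonami, Demange and Jaming \cite{BDJ} for all $n$. Hedenmalm \cite{Hed} traced this to a property of the function
\begin{equation}
F(\lambda):=\int_{\R^n}\bar f(x)f(\lambda x)\,\diff x,\qquad\lambda\in\R^\times:=\R\setminus\{0\},
\label{eq-F}
\end{equation}
which we call the \emph{correlation} of $f$. If $K_a(f)<+\infty$, Fourier inversion gives
\begin{equation}
F(\lambda)=\int_{\R^n}\int_{\R^n}\bar f(x)\hat f(y)\,\e^{2\pi\imag\lambda\langle x,y\rangle}\diff x\diff y,
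\label{eq-strip}
\end{equation}
so $F$ is holomorphic and bounded by $K_a(f)$ in the strip $|\im\lambda|<a$.

Let $\D$ be the open unit disk, $\T$ the unit circle, and $\diff A$ area measure. By a holomorphic extension of $F$ to an open set, we mean a holomorphic function which equals $F$ at all points of $\R^\times$ in that set. The main theorem of \cite{Hed}, in its $n$-dimensional form, states that if $F$ extends holomorphically to a neighborhood of $\bar\D\setminus\{\pm\imag\}$, and
\[
N(F):=\int_\D|F(\lambda)|^2|1+\lambda^2|^n\,\diff A(\lambda)
\]
is finite, then $F(\lambda)\equiv c_0(1+\lambda^2)^{-n/2}$. Gao \cite{Gao} developed the method to show, for $n=1$, that $f$ is a polynomial times a Gaussian whenever $K_a(f)$ grows at most like a power of $1/(1-a)$. Garg and Thangavelu \cite{GT} obtained this conclusion for all $n$ by means of the Bargmann transform.

These are rigidity theorems, which need information all the way up to the critical points $\pm\imag$. We shall find out what holds short of those points. The additional ingredient is that $F$ is, up to a weight, positive definite on the group $\R^\times$. We write
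\[
I_\alpha:=\{\e^{\imag\theta}:|\theta|<\alpha\},\qquad\rho:=\tan\Big(\frac\pi4-\frac\alpha2\Big),\qquad0<\alpha\le\frac\pi2.
\]

\begin{thm}
Let $f\in L^2(\R^n)$, and suppose that its correlation $F$ extends holomorphically to a neighborhood of $\D\cup I_\alpha$.

{\rm(a)} If $N(F)<+\infty$, then, with $c_0=2^{n/2}\|f\|^2$,
\[
\sup_{\lambda\in\R}\big|(1+\lambda^2)^{n/2}F(\lambda)-c_0\big|^2\le\frac{32\,N(F)}{\pi(1-\rho)\log(1/\rho)}.
\]
The order $1/\log(1/\rho)$ is optimal as $\alpha\to\pi/2$.

{\rm(b)} If $F$ is bounded in $\D$, then
\[
\|f\|^2\le\rho^{n/2}\sup_\D|F|.
\]
For $\alpha<\pi/2$, equality holds if and only if $F$ is a constant multiple of
\[
\Big(1+\lambda^2+\sqrt{1-2\lambda^2\cos2\alpha+\lambda^4}\,\Big)^{-n/2},
\]
and this function is the correlation of some $f\in L^2(\R^n)$.
\label{thm-1}
\end{thm}

For $\alpha=\pi/2$, both right-hand sides are read as $0$. Part (a) is then Hedenmalm's theorem, with continuation required across only one of the two half-circles. For arcs longer than a half-circle, the disk can be dispensed with, and no growth condition is needed.

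\begin{thm}
Let $I\subset\T$ be an open arc which contains the point $1$.

{\rm(a)} Suppose that $I$ has length greater than $\pi$. If the correlation of $f\in L^2(\R^n)$ extends holomorphically to some neighborhood of $0$, and can be continued analytically along $I$ from a real neighborhood of $1$, then $f=0$ a.e.

{\rm(b)} If $I$ has length at most $\pi$, there is a nonzero $f\in L^2(\R^n)$ whose correlation is real-analytic on $\R$ and continues along every path in $\C$ that avoids the two endpoints of $I$.
\label{thm-2}
\end{thm}

\begin{rem}
It is shown in \cite{Hed}, by means of complex Gaussians, that $\D$ cannot be replaced by a smaller convex set. Theorem \ref{thm-2} identifies the obstruction. Let $\Omega\supset[-1,1]$ be any simply connected domain which meets $\R$ in an interval. Then holomorphic extension of $F$ to $\Omega$ forces $f=0$ if and only if the component of $\Omega\cap\T$ through $1$ has length greater than $\pi$.
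\end{rem}

In Section \ref{sec-ineq}, we turn Beurling's theorem into an inequality with the optimal exponent. The correlation does not determine $f$ (see \cite{Hed}), so Theorem \ref{thm-1}(a) cannot say that $f$ itself is near a Gaussian. In Section \ref{sec-stab}, we show that a bound on $K_a(f)$ for one value of $a$ does say this, and we find the exact rate.

\section{The cone of correlations}

From now on, the parameters $\alpha,a,b,c,\rho$ are tied together by
\[
b=\frac\pi2-\alpha,\qquad a=\sin\alpha=\cos b,\qquad c=\cos\alpha,\qquad\rho=\tan\frac b2=\frac{c}{1+a}=\sqrt{\frac{1-a}{1+a}}.
\]
In particular, $b^2\sim2(1-a)$ as $a\to1$. The Mellin transform
\[
\Mop f(\tau,\omega):=\frac1{\sqrt{2\pi}}\int_0^\infty r^{n/2-1-\imag\tau}f(r\omega)\,\diff r
\]
is unitary from $L^2(\R^n)$ onto $L^2(\R\times S^{n-1})$, and it turns the dilation $U_tf(x):=\e^{nt/2}f(\e^tx)$ into multiplication by $\e^{\imag t\tau}$. Let $\nu_+(\tau)$ and $\nu_-(\tau)$ be the squared $L^2(S^{n-1})$ norms of the even and odd parts of $\Mop f(\tau,\cdot)$. By Plancherel's theorem,
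\begin{equation}
F_\pm(\lambda):=\frac{F(\lambda)\pm F(-\lambda)}2=\int_\R\lambda^{-n/2+\imag\tau}\nu_\pm(\tau)\,\diff\tau,\qquad\lambda>0.
\label{eq-rep}
\end{equation}

\begin{lem}
Let $|\phi|<\pi/2$ and $t_k\ge0$. If the series
\[
\sum_{k\ge0}t_k\lambda^k(\e^{-\imag\phi}+\e^{\imag\phi}\lambda^2)^{-n/2-k}
\]
converges at $\lambda=1$, then its sum is the correlation of a function in $L^2(\R^n)$.
\label{lem-cone}
\end{lem}

\begin{proof}
The $k$-th term is the correlation of a multiple of $x_1^k\exp(-\pi\e^{\imag\phi}|x|^2)$. Since $\Mop$ is onto, every pair of nonnegative functions $\nu_\pm\in L^1(\R)$ occurs in \eqref{eq-rep}. As $F(1)=\int(\nu_++\nu_-)$, we may add up the densities which belong to the individual terms.
\end{proof}

\begin{lem}
Suppose $F$ continues analytically from a real neighborhood of $1$ along the arc $\{\e^{\imag\theta}:\theta_1<\theta<\theta_2\}$, where $\theta_1<0<\theta_2$. Then
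\begin{equation}
\int_\R\e^{-\theta\tau}(\nu_++\nu_-)(\tau)\,\diff\tau=|F(\e^{\imag\theta})|,\qquad\theta_1<\theta<\theta_2.
\label{eq-ridge}
\end{equation}
Both $F_+$ and $F_-$ continue to the sector $\theta_1<\arg\lambda<\theta_2$, and they are $O(|\lambda|^{-n/2})$ in each closed subsector.
\label{lem-sector}
\end{lem}

\begin{proof}
The function $\e^{nt/2}F(\e^t)$ is the Fourier integral of the nonnegative density $\nu_++\nu_-$. We use the classical theorem of L\'evy and Raikov \cite[Theorem 7.1.1]{L}: if such an integral is analytic at $t=0$, then it converges absolutely in a horizontal strip around $\R$, and the purely imaginary boundary points of the maximal strip are singular. This gives \eqref{eq-ridge}, and the rest follows from \eqref{eq-rep}.
\end{proof}

We combine this with the reflection argument of \cite{Hed}. For $\alpha<\pi/2$, let $\Omega$ be either $\D$ or $\Omega_a:=\{\lambda\in\D:|\im\lambda|<a\}$, and consider the following domain on the Riemann sphere:
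\[
\hat\Omega:=\Omega\cup I_\alpha\cup(-I_\alpha)\cup\{1/\bar\lambda:\lambda\in\Omega\}.
\]
In terms of $w:=(\lambda-\imag)/(\lambda+\imag)$, the sets $|w|\le\rho$ and $|w|\ge1/\rho$ are disks orthogonal to $\T$, which cut out the two arcs of $\T\setminus(I_\alpha\cup-I_\alpha)$. So in both cases $\hat\Omega$ contains the annulus $\rho<|w|<1/\rho$.

\begin{lem}
If $F$ extends holomorphically to a neighborhood of $\Omega\cup I_\alpha$, then the function $\Phi(\lambda):=(1+\lambda^2)^{n/2}F(\lambda)$ extends holomorphically to $\hat\Omega$, with $\Phi(1/\bar\lambda)=\overline{\Phi(\lambda)}$.
\label{lem-refl}
\end{lem}

\begin{proof}
A change of variables in \eqref{eq-F} gives $F(1/\lambda)=|\lambda|^n\overline{F(\lambda)}$, which is the asserted symmetry on $\R^\times$. By Lemma \ref{lem-sector}, $\Phi$ continues to each of the two sectors $|\arg(\pm\lambda)|<\alpha$, and the symmetry persists there. The parts of these sectors in $\D$ lie in $\Omega$, where the continuation agrees with the given one. The symmetry defines $\Phi$ on the rest of $\hat\Omega$.
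\end{proof}

\section{The proofs of the theorems on arcs}

\begin{proof}[Proof of Theorem \ref{thm-1}]
We may assume that $\alpha<\pi/2$, since the endpoint follows by a passage to the limit. We apply Lemma \ref{lem-refl} with $\Omega=\D$, and expand $\Phi=\sum_{m\in\mathbb Z}d_mw^m$ in $\rho<|w|<1/\rho$. The spherical measure $(1+|\lambda|^2)^{-2}\diff A$ is invariant under $\lambda\mapsto w$ and under $\lambda\mapsto1/\bar\lambda$. Hence
\[
\sum_m\gamma_m|d_m|^2\le2N(F),\qquad\text{where}\quad\gamma_m=\gamma_{-m}=2\pi\int_\rho^{1/\rho}\frac{r^{2m+1}\diff r}{(1+r^2)^2}.
\]
For $m\ge1$, Jensen's inequality in the variable $\log r$ gives
\[
\gamma_m\ge\frac\pi2\int_1^{1/\rho}r^{2m-3}\diff r\ge\frac\pi2\,\rho^{1-m}\log\frac1\rho.
\]
Real $\lambda$ correspond to $|w|=1$, and $\Phi(1)=c_0$. So for real $\lambda$,
\[
|\Phi(\lambda)-c_0|^2\le4\Big(\sum_{m\ne0}|d_m|\Big)^2\le8N(F)\sum_{m\ne0}\frac1{\gamma_m}\le\frac{32\,N(F)}{\pi(1-\rho)\log(1/\rho)}.
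\]
This is the inequality in (a).

For (b), we put
\[
s:=\frac{2\lambda}{1+\lambda^2},\qquad W(\lambda):=\frac2{1+\sqrt{1-c^2s^2}},
\]
with the principal square root. We have $c^2s^2\in[1,+\infty]$ exactly on the two closed arcs which form the complement of $\hat\D$. So $W$ is holomorphic in $\hat\D$, with $\re W>0$, $|W|\le2$, and $W(1/\bar\lambda)=\overline{W(\lambda)}$. In $\D$, we define
\[
V(\lambda):=\frac{1+\lambda^2}{cW(\lambda)}=\frac{1+\lambda^2+R(\lambda)}{2c},\qquad R(\lambda)^2=(1+\lambda^2)^2-4c^2\lambda^2,\quad R(0)=1.
\]
This function is continuous on $\bar\D$, and $V(1)=1/\rho$. On the two closed arcs, the boundary values of $\sqrt{1-c^2s^2}$ are imaginary, so that $|W|=2/(c|s|)$ and $|V|=1$. On $\pm I_\alpha$ we have $|V|\ge1$, since $|1+\lambda^2|\ge2c$ there.

Now $\Phi\,(cW)^{-n/2}$ is holomorphic in $\hat\Omega$, its modulus is invariant under reflection in $\T$, and it equals $FV^{n/2}$ in $\Omega$. The maximum principle, applied at the interior point $1$ of $\hat\Omega$, gives
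\begin{equation}
\rho^{-n/2}\|f\|^2\le\sup_\Omega|F|\cdot\max\big\{|V(\lambda)|^{n/2}:\lambda\in\partial\Omega\setminus(I_\alpha\cup-I_\alpha)\big\}.
\label{eq-max}
\end{equation}
This argument is valid for both choices of $\Omega$. For $\Omega=\D$, it proves the inequality in (b), and shows that equality forces $F$ to be a multiple of $V^{-n/2}$. Conversely, such multiples give equality, because $\sup_\D|V|^{-1}=1$.

The function $1-\sqrt{1-z}$ has nonnegative Taylor coefficients. Hence, for $\beta>0$,
\[
W^\beta=\Big(1-\tfrac12\big(1-\sqrt{1-c^2s^2}\,\big)\Big)^{-\beta}
\]
is a power series in $s$ with nonnegative coefficients, convergent for $|s|<1/c$. By Lemma \ref{lem-cone}, $V^{-n/2}=(1+\lambda^2)^{-n/2}(cW)^{n/2}$ is a correlation. This proves (b).

For the same reason, there is a correlation $F$ with $\Phi=sW^{1+n/2}$. Here $\Phi(0)=0$ and $\Phi(1)\ge1$. In $\D$ we have $|sW|\le\min\{4/|1+\lambda^2|,\,2/c\}$, so that $N(F)=O(\log(1/\rho))$ as $\rho\to0$. This shows that the order in (a) is optimal.
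\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2}]
(a) By Lemma \ref{lem-sector}, the functions $F_\pm$ are holomorphic and $O(|\lambda|^{-n/2})$ in a sector $\Sigma$ whose opening lies strictly between $\pi$ and $2\pi$. Near the vertex, they agree with the even and odd parts of the germ of $F$ at $0$. Thus $F_\pm(\lambda)=\pm F_\pm(-\lambda)$ near the vertex in each component of $\Sigma\cap(-\Sigma)$, and hence throughout these components. It follows that $F_\pm$ extend to entire functions which tend to $0$ at infinity. So $\|f\|^2=F(1)=0$.

(b) Write $I=\e^{-\imag\phi}I_\alpha$, where $|\phi|<\alpha\le\pi/2$. As $0\le c<\cos\phi$, the binomial series and Lemma \ref{lem-cone} show that
\[
(\e^{-\imag\phi}-2c\lambda+\e^{\imag\phi}\lambda^2)^{-n/2}
\]
is a correlation. Its only singularities in $\C$ are the points $\e^{-\imag\phi\pm\imag\alpha}$.
\end{proof}

\section{An inequality for Beurling's integral}
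\label{sec-ineq}

The estimate \eqref{eq-max} leads to the following inequality, from which Beurling's theorem is recovered as $a\to1$.

\begin{thm}
For $f\in L^2(\R^n)$ and $0\le a<1$, we have $K_a(f)\ge(1-a)^{-n/4}\|f\|^2$.
\label{thm-3}
\end{thm}

For a Gaussian, $K_a(f)$ is of the order $(1-a)^{-n/2}$. Nevertheless, $n/4$ is the correct exponent. Let
\begin{equation}
\kappa_n:=\inf_h\int_0^\infty|h(t)|\,t^{n/2-1}\diff t,
\label{eq-kappa}
\end{equation}
where $h$ runs over the even entire functions of exponential type at most $1$ with $h(0)=1$.

\begin{thm}
For every $n\ge1$, we have $0<\kappa_n<+\infty$, and
\[
\lim_{a\to1^-}\,(\arccos a)^{n/2}\inf_{f\ne0}\frac{K_a(f)}{\|f\|^2}=\frac{2\kappa_n}{\Gamma(n/2)}.
\]
\label{thm-4}
\end{thm}

\begin{rem}
For $n=2$, \eqref{eq-kappa} is the extremal problem of H\"ormander and Bernhardsson \cite{HB}, \cite{BORS}, and the limit is approximately $5.808$. For $n=2d$, it is the problem of the $L^1$ Nikolskii constant in $\R^d$, studied in \cite{GRR} and \cite{Gor}. We do not determine the best constant in Theorem \ref{thm-3} for fixed $a$.
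\end{rem}

\section{Proofs of the theorems on Beurling's integral}

\begin{proof}[Proof of Theorem \ref{thm-3}]
Assume that $K_a(f)<+\infty$, and let first $a\ge1/3$. By \eqref{eq-strip}, we may use \eqref{eq-max} with $\Omega=\Omega_a$ and $\sup_\Omega|F|\le K_a(f)$. We have to estimate $V$ at the points $\lambda=t\pm\imag a$ with $-c\le t\le c$. The zeros of $R^2$ are $\pm c\pm\imag a$, so
\begin{gather*}
|R(\lambda)|^2=(c^2-t^2)\sqrt{((c-t)^2+4a^2)((c+t)^2+4a^2)}\le(c^2-t^2)(c^2+t^2+4a^2),\\
|1+\lambda^2|^2=(c^2+t^2)^2+4a^2t^2.
\end{gather*}
Since $(1+\lambda^2-R)/(2c)=\lambda^2/V$, the parallelogram law gives
\[
|V|^2+\frac{|\lambda|^4}{|V|^2}=\frac{|1+\lambda^2|^2+|R|^2}{2c^2}\le1+|\lambda|^2.
\]
As $|\lambda|^2-|\lambda|^4/|V|^2\le|V|^2/4$, we get $|V|^2\le4/3$. Consequently,
\[
K_a(f)\ge\Big(\frac{3(1+a)}{4(1-a)}\Big)^{n/4}\|f\|^2\ge(1-a)^{-n/4}\|f\|^2.
\]
For $a<1/3$, we use the Babenko--Beckner inequality $\|\hat f\|_4\le(16/27)^{n/8}\|f\|_{4/3}$ \cite{Bec}. By H\"older's inequality,
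\[
\|f\|^2\le\|\hat f\|_4\|\hat f\|_{4/3}\le(16/27)^{n/8}\|f\|_{4/3}\|\hat f\|_{4/3}\le(16/27)^{n/8}K_0(f)^{1/2}\|f\|.
\]
So $K_a(f)\ge(27/16)^{n/4}\|f\|^2$, and $27/16>1/(1-a)$.
\end{proof}

Our test functions are averages of the complex Gaussians which serve as examples in \cite{Hed}; for averages of Gaussians in related problems, see \cite{Dem}.

\begin{lem}
For $\psi\in C^\infty_c(\R)$ supported in $[-1,1]$, put
\[
f_b(x):=\int\psi(s)\exp(-\pi\e^{\imag bs}|x|^2)\,\diff s,\qquad G(t):=\int\psi(s)\,\e^{-\imag st/2}\diff s.
\]
Let $k\ge0$ be an integer. As $b\to0$, we have $x_1^kf_b\to G(0)x_1^k\e^{-\pi|x|^2}$ in $L^2(\R^n)$ and $K_a(x_1^kf_b)=O(b^{-n/2-k})$. Moreover,
\[
\limsup_{b\to0}b^{n/2}K_a(f_b)\le\frac{2^{1-n/2}}{\Gamma(n/2)}\int_0^\infty|G(t)G(-t)|\,t^{n/2-1}\diff t.
\]
\label{lem-test}
\end{lem}

\begin{proof}
The convergence in $L^2$ follows by domination. We have
\[
\hat f_b(y)=\int\psi(s)\,\e^{-\imag nbs/2}\exp(-\pi\e^{-\imag bs}|y|^2)\,\diff s.
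\]
Write $f_b(x)=\e^{-\pi a|x|^2}A_b(\sqrt b\,x)$ and $\hat f_b(y)=\e^{-\pi a|y|^2}B_b(\sqrt b\,y)$, so that
\[
A_b(X)=\int\psi(s)\exp\big(-\pi b^{-1}(\e^{\imag bs}-a)|X|^2\big)\diff s.
\]
The exponent has nonpositive real part, and its derivative in $s$ is $-\imag\pi\e^{\imag bs}|X|^2$. Integration by parts gives $|A_b(X)|\le C_m(1+|X|)^{-m}$ for every $m$, uniformly in $b$, and the same holds for $B_b$. Also, $A_b(X)\to G(2\pi|X|^2)$ and $B_b(X)\to G(-2\pi|X|^2)$ locally uniformly. Since $f_b$ is even,
\[
b^{n/2}K_a(f_b)\le2\iint|A_b(X)B_b(X+\sqrt b\,v)|\,\e^{-\pi a|v|^2}\diff v\,\diff X.
\]
The right-hand side tends to $2\int|G(2\pi|X|^2)G(-2\pi|X|^2)|\,\diff X$, which is the stated bound. Finally, $|\partial_1^k\hat f_b(y)|\le C(1+|y|)^k\e^{-\pi a|y|^2}$, so that
\[
K_a(x_1^kf_b)\le C\iint|x|^k(1+|y|)^k|A_b(\sqrt b\,x)|\,\e^{-\pi a|x-y|^2}\diff x\diff y=O(b^{-n/2-k}).\qedhere
\]
\end{proof}

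\begin{proof}[Proof of Theorem \ref{thm-4}]
\emph{The upper bound.} Fix an even Schwartz function $\chi$ of exponential type at most $1/4$, with $|\chi|\le\chi(0)=1$ on $\R$. It shows that $\kappa_n<+\infty$. Let $h$ be a competitor in \eqref{eq-kappa} with finite integral, and put $h_*(t):=h((1-\epsilon)t)\chi(\epsilon t)$, where $0<\epsilon<1$. This function has type at most $1-3\epsilon/4$, and $t^mh_*\in L^1(\R)$ for all $m\ge0$. By the Paley--Wiener theorem, it is a Schwartz function.

The periodization $h_L(t):=\sum_{j\in\mathbb Z}h_*(t+jL)$ converges pointwise and boundedly to $h_*$ as $L\to+\infty$. It is a polynomial in $\cos\theta$, where $\theta=2\pi t/L$, and its frequencies in $t$ are at most $1-3\epsilon/4$. We factor this polynomial over $\C$, and use
\[
\cos\theta-\cos\theta_j=2\sin\frac{\theta_j+\theta}2\,\sin\frac{\theta_j-\theta}2.
\]
This gives $h_L(t)=E(t)E(-t)$, where $E$ is an exponential sum with real frequencies of modulus at most $1/2-3\epsilon/8$. Then $G(t):=E(t)\chi(\epsilon t)$ has the form required in Lemma \ref{lem-test}, with $G(t)G(-t)=h_L(t)\chi(\epsilon t)^2$ and $\|f_b\|^2\to2^{-n/2}|h_L(0)|$. We apply that lemma, let $L\to+\infty$ and then $\epsilon\to0$, and take the infimum over $h$. It follows that the upper limit in the theorem is at most $2\kappa_n/\Gamma(n/2)$. In particular, $\kappa_n>0$ by Theorem \ref{thm-3}.

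\emph{The lower bound.} Consider a sequence of values $b\to0$ and of functions $f$ with $\|f\|=1$, along which $b^{n/2}K_a(f)\to\Lambda<+\infty$. We pass to subsequences freely. Let $\sigma_b$ be the image of the complex measure
\[
b^{n/2}\bar f(x)\hat f(y)\,\e^{2\pi a|\langle x,y\rangle|}\diff x\diff y
\]
under the map $t=2\pi b\langle x,y\rangle$. We may assume that $\sigma_b\to\sigma$ weak-star, with $|\sigma|(\R)\le\Lambda$. Put $\lambda_b(z):=-\imag(a-bz)$. For $0<\re z<2a/b$, formula \eqref{eq-strip} reads
\begin{equation}
b^{n/2}F(\lambda_b(z))=\int_{t>0}\e^{-zt}\diff\sigma_b(t)+\int_{t\le0}\e^{-(2a/b-z)|t|}\diff\sigma_b(t).
\label{eq-lap}
\end{equation}

We have $|1+\lambda^2|=O(b)$ on the two chords which bound $\Omega_a$. By Lemma \ref{lem-refl} and the maximum principle, the functions $\Phi$ are therefore uniformly bounded in $\hat\Omega_a$. Their Laurent coefficients in $w$ satisfy $|d_m|\le C\rho^{|m|}$, whence
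\[
|\Phi-2^{n/2}|=|\Phi-\Phi(1)|\le C\rho\,(|w|+|w|^{-1}),\qquad2\rho\le|w|\le1/(2\rho).
\]
At $\lambda=\lambda_b(z)$, we have $\rho|w|\to1/|z|$. By Montel's theorem, we may thus assume that
\[
2^{-n/2}\Phi(\lambda_b(z))\to\varphi(z)=\sum_{m\ge0}\varphi_mz^{-m},\qquad\varphi_0=1,
\]
locally uniformly in $|z|>1$, with $\varphi$ bounded. Reflection in $\T$ takes the form $z\mapsto-\bar z+O(b)$, so $\bar\varphi_m=(-1)^m\varphi_m$. The function
\[
h(t):=\sum_{m\ge0}\frac{\Gamma(n/2)}{\Gamma(m+n/2)}\,\varphi_mt^m
\]
is entire of exponential type at most $1$, with $h(0)=1$, and on $\R$ its even part equals $\re h$. Hence $\int_0^\infty|h(t)|t^{n/2-1}\diff t\ge\kappa_n$. As $1+\lambda_b(z)^2=2bz+O(b^2)$, we have
\[
b^{n/2}F(\lambda_b(z))\to z^{-n/2}\varphi(z)=\frac1{\Gamma(n/2)}\int_0^\infty\e^{-zt}h(t)\,t^{n/2-1}\diff t,
\]
locally uniformly in $\re z>1$. Now we differentiate \eqref{eq-lap} in $z$. The second integral contributes $O(b)$, and in the limit we find that
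\[
\int_{t>0}t\,\e^{-zt}\diff\sigma(t)=\frac1{\Gamma(n/2)}\int_0^\infty\e^{-zt}h(t)\,t^{n/2}\diff t,\qquad\re z>1.
\]
By uniqueness for the Laplace transform, $\diff\sigma=h(t)t^{n/2-1}\diff t/\Gamma(n/2)$ on $t>0$. So $|\sigma|$ has mass at least $\kappa_n/\Gamma(n/2)$ on $t>0$. The same argument with $-\lambda_b(z)$ gives this bound on $t<0$. Hence $\Lambda\ge2\kappa_n/\Gamma(n/2)$.
\end{proof}

\section{A stability theorem for the function itself}
\label{sec-stab}

For $k\ge1$, let $\calG_k$ be the set of functions $p\,\e^{-Q}$ on $\R^n$, where $p$ is a complex polynomial of degree less than $k$, and $Q$ is a real positive definite quadratic form. Distances are measured in $L^2(\R^n)$.

\begin{thm}
For all $n,k\ge1$, there is a constant $C=C(n,k)$ such that
\[
\dist(f,\calG_k)^2\le C(1-a)^{n/4+k/2}K_a(f),\qquad f\in L^2(\R^n),\quad0\le a<1.
\]
The factor $(1-a)^{n/4+k/2}$ cannot be replaced by any function of smaller order as $a\to1$.
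\label{thm-5}
\end{thm}

\begin{rem}
The set $\calG_k$ is closed. Indeed, the terms of a bounded sequence in $\calG_k$ may be written as $|\det L_j|^{1/2}q_j(L_jx)\e^{-|L_jx|^2}$, with invertible matrices $L_j$ and a bounded sequence of polynomials $q_j$. If the $L_j$ leave every compact subset of $\mathrm{GL}_n(\R)$, the sequence tends weakly to $0$. Otherwise, a subsequence converges to an element of $\calG_k$.

So Theorem \ref{thm-5} shows that $f$ is a polynomial times a Gaussian as soon as $\liminf_{a\to1}(1-a)^mK_a(f)<+\infty$ for some $m$. This contains the results of \cite{Gao} and \cite{GT} quoted in the introduction; the latter is shown in \cite{GT} to be equivalent to the characterization of Hermite functions in \cite{BDJ}. The case $k=1$ also shows that the near-extremal functions in Theorem \ref{thm-4} are close to Gaussians, although Gaussians themselves are far from extremal.
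\label{rem-closed}
\end{rem}

\begin{rem}
For subcritical results under separate decay conditions on $f$ and $\hat f$, we refer to Vemuri \cite{V}, Saucedo and Tikhonov \cite{ST}, and Neyt \cite{N}. In Theorem \ref{thm-5}, no decay profile is given in advance, and the form $Q$ has to be found.
\end{rem}

\section{Proof of the stability theorem}

We first collect some estimates in the complex domain. Part (i) below is known (cf.\ \cite{BDJ}, \cite{GT}). The function $H$, and the idea of applying the Phragm\'en--Lindel\"of principle to a product of two rotations of $f$, come from Beurling's proof \cite{H}.

\begin{lem}
Let $0<a<1$ and $K_a(f)=1$, and put
\[
H(\xi):=\int_{\R^n}|\hat f(y)|\,\e^{2\pi|\langle\xi,y\rangle|}\diff y,\qquad\xi\in\R^n,
\]
so that $\int|f(x)|H(ax)\,\diff x=1$. Then:

{\rm(i)} $H$ is finite, $f$ is entire on $\C^n$, and $|f(x+\imag\xi)|\le H(\xi)$;

{\rm(ii)} $\int_{\R^n}|f(\e^{\imag\theta}x)|^2\diff x\le1$ for $|\theta|\le\alpha/2$;

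{\rm(iii)} $\log H(\xi)=O(|\xi|^p)$ as $|\xi|\to+\infty$, for every $p>\pi/\alpha$;

{\rm(iv)} $\int_{\R^n}|f(\e^{\imag\theta}x)f(\e^{\imag(\theta-\alpha)}x)|\,\diff x\le1$ for $0<\theta<\alpha$.
\label{lem-entire}
\end{lem}

\begin{proof}
(i) The function $\log H$ is even and convex. It is finite on a set of positive measure, and hence near $0$. So $f$ is real-analytic, and therefore nonzero a.e. Then $H$ is finite a.e., and by convexity everywhere. Fourier inversion gives the rest.

(ii) By \eqref{eq-strip} and \eqref{eq-ridge}, the map $t\mapsto U_tf$ extends to a holomorphic $L^2$-valued function in $|\im t|<\alpha/2$, with $\|U_{\imag\theta}f\|^2=|F(\e^{2\imag\theta})|\le1$. Pairing with compactly supported functions, we see that the extension is still given by $\e^{nt/2}f(\e^tx)$. Fatou's lemma covers $|\theta|=\alpha/2$.

(iii) For almost every $\omega\in S^{n-1}$, the entire function $f_\omega(t):=f(t\omega)$ is not identically zero and satisfies
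\[
\int_1^\infty|f_\omega(t)|H(at\omega)\,\diff t<+\infty,\qquad\int_{|\arg t|<\alpha/2}|f_\omega(t)|^2|t|^{n-2}\diff A(t)<+\infty.
\]
By the mean value property, $f_\omega$ is bounded in the smaller sector $|\arg t|\le\pi/(2p)$. So is $g(t):=\int_0^\infty f_\omega(t+s)\e^{-s}\diff s$. Since $g-g'=f_\omega$, there is a $t_0>0$ with $g(t_0)\ne0$. For large $r$, we have $|g|\le C/H(ar\omega)$ on the ray $[r,+\infty)$. In the sector slit along this ray, the harmonic measure of the slit at $t_0$ is $\frac2\pi\arcsin((t_0/r)^p)$. The two-constants theorem now gives $\log H(ar\omega)=O(r^p)$. We apply this to $n$ linearly independent directions, and use that $\log H$ is even and convex.

(iv) Choose $\theta<\beta<\alpha$ and $\pi/\alpha<p<\pi/\beta$. For $\epsilon>0$ and $0\le\im\zeta\le\beta$, consider
\[
x\mapsto\e^{n\zeta}f(\e^\zeta x)f(\e^{\zeta-\imag\beta}x)\exp\big(-\epsilon|x|^p\e^{p(\zeta-\imag\beta/2)}\big).
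\]
By (iii), used with an exponent smaller than $p$, this is a holomorphic $L^1(\R^n)$-valued function of $\zeta$. Its norm depends only on $\im\zeta$, so it is bounded. On the two boundary lines, the norm is at most $\int|f(x)|H(x\sin\beta)\,\diff x\le1$. By the three lines theorem, the norm is at most $1$ at $\zeta=\imag\theta$. We let $\epsilon\to0$ and $\beta\to\alpha$, using Fatou's lemma.
\end{proof}

The next lemma is a quantitative variant of the Hadamard representation for subharmonic functions (cf.\ \cite[Chapter 4]{HK}).

\begin{lem}
Let $u\not\equiv-\infty$ be plurisubharmonic in $\C^n$, with $u^+(z)=O(|z|^{5/2})$ at infinity. Let $m(r)$ be the mean of $u$ over the sphere $|z|=r$, and put $S:=\sup_{r\ge1}r^{-5/2}(m(r)-m(1))$, which is finite. Then $u=m(1)+\re P+v$, where $P$ is a holomorphic polynomial of degree at most $2$ with $P(0)=0$, and
\begin{equation}
v(z)\le CS(|z|^2+|z|^{5/2}),\qquad\int_{x\in\R^n,\,|x|\le1}|v(\e^{\imag\theta}x)|\,\diff x\le CS,
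\label{eq-v}
\end{equation}
for all $z\in\C^n$ and $\theta\in\R$, with $C=C(n)$. Moreover, $m(r)$ is at most the mean of $u(\e^{\imag\theta}x)$ over $|\theta|\le\pi/2$ and $x\in\R^n$ with $2r\le|x|\le3r$.
\label{lem-psh}
\end{lem}

\begin{proof}
For $j\ge0$, let $u_j$ be the Poisson integral of $u$ in the ball $|z|<2^j$, and let $T_j$ be its Taylor polynomial of degree $2$ at $0$ (in the real sense). The growth assumption and the derivative estimates for positive harmonic functions show that $u_j-T_j\to0$ pointwise. The harmonic function $D_j:=u_{j+1}-u_j$ is nonnegative in $|z|<2^j$, and $D_j(0)\le CS2^{5j/2}$. With $E_j:=T_{j+1}-T_j$, the same estimates give
\[
|D_j-E_j|\le CS2^{-j/2}|z|^3\quad(|z|\le2^{j-1}),\qquad|E_j|\le CS2^{j/2}|z|^2\quad(|z|>2^{j-1}).
\]
Given $z$, let $J\ge0$ be the least integer with $|z|\le2^{J-1}$. Then, at $z$,
\[
u\le u_J=T_0+\sum_{j<J}E_j-\sum_{j\ge J}(D_j-E_j)\le T_0+CS|z|^{5/2}.
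\]
The harmonic polynomial $T_0$ has the form $m(1)+\re P+L$, where $L$ is a Hermitian form of trace zero. The function $u-T_0$ has nonnegative means over the spheres of radius $r\ge1$, so $\int_{1<|z|<2}|u-T_0|\le CS$. Testing the Levi form of $u$, which is nonnegative, against a fixed bump function in this shell, we get $L(z)\ge-CS|z|^2$. As the trace vanishes, $|L(z)|\le CS|z|^2$. This proves the first estimate in \eqref{eq-v}, with $v=u-T_0+L$.

The function $v$ is plurisubharmonic, with mean $0$ on the unit sphere. For a suitable $C_1=C_1(n)$, the function $\tilde v(z):=C_1S-v(\e^{\imag\theta}z)$ is nonnegative on the polydisk of radius $2$. Since its mean on the unit sphere is $C_1S$, there is a point $z^0$ on this sphere with $\im z^0_j>1/(2\sqrt n)$ for all $j$ and $\tilde v(z^0)\le CS$. In the upper half-disk of radius $2$, harmonic measure at $z_j^0$ dominates $C^{-1}\diff x_j$ on $[-1,1]$. Superharmonicity in each variable gives $\int_{[-1,1]^n}\tilde v\le CS$, and the second estimate follows.

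For the last assertion, let $\bar u(z)$ be the mean of $u(\e^{\imag\theta}Oz)$ over all $\theta$ and all real orthogonal matrices $O$. It has the same spherical means as $u$. So it suffices to show that $\bar u(z)\le\bar u(x)$ when $x$ is real and $|x|\ge2|z|$; the range of $\theta$ may then be halved, by the symmetry $x\mapsto-x$. For $n=1$, this is the monotonicity of circular means. For $n\ge2$, we may assume that $z=(z_1,z_2,0,\dots,0)$ and $x=(|x|,0,\dots,0)$. On this copy of $\C^2$, the function $\bar u$ depends only on the moduli of the coordinates $z_1\pm\imag z_2$, and it is nondecreasing in each of them by subharmonicity. These moduli are at most $\sqrt2|z|$ at $z$, and equal $|x|$ at $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-5}]
The function $x_1^k\e^{-\pi|x|^2}$ has positive distance from $\calG_k$, by Remark \ref{rem-closed}. So the optimality follows from Lemma \ref{lem-test} with $G(0)=1$.

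We must show that $\dist(f,\calG_k)^2\le Cb^{n/2+k}K_a(f)$ when $0<K_a(f)<+\infty$. All constants below depend only on $n$ and $k$. Since $\|f\|^2\le K_a(f)$, we may assume that $b$ is small; in particular, $a>1/2$ and $\pi/\alpha<5/2$. The letter $x$ always denotes a real point, and $|P|_*$ is a fixed norm on the polynomials of degree at most $2$.

\medskip
STEP 1: \emph{Normalization.} Both sides of the inequality transform in the same way under linear changes of variables and under multiplication of $f$ by constants. The set $B:=\{\xi:H(\xi)\le\e^{1/b}H(0)\}$ is a symmetric convex body. By John's ellipsoid theorem, we may assume that
\[
K_a(f)=1,\qquad\{|\xi|\le r_0\}\subset B\subset\{|\xi|\le1/4\},\qquad r_0:=1/(4\sqrt n).
\]
For $|x|\ge1/2$, we have $H(ax)\ge\e^{1/b}H(0)\ge\e^{1/b}|f(x)|$, so that
\begin{equation}
\int_{|x|\ge1/2}|f(x)|^2\diff x\le\e^{-1/b}.
\label{eq-tail}
\end{equation}
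There is nothing to prove if $\|f\|^2\le2b^{n/2+k}$, so we may assume that
\begin{equation}
\int_{|x|\le1}|f(x)|^2\diff x\ge b^{n/2+k}.
\label{eq-mass}
\end{equation}
In particular, $H(0)\ge b^C$. In the other direction, convexity gives $H(\xi)\le\e H(0)$ for $|\xi|\le br_0$, so $\int|y||\hat f(y)|\,\diff y\le CH(0)/b$. Thus half of the mass of $|\hat f|$ lies in a ball of radius $C/b$. As $|\hat f|\le\|f\|_1\le1/H(0)$, we get $H(0)^2\le Cb^{-n}$. Hence
\begin{equation}
|\log H(0)|\le C\log(1/b).
\label{eq-H0}
\end{equation}

\medskip
STEP 2: \emph{The spherical means.} By Lemma \ref{lem-entire}(iii), we may apply Lemma \ref{lem-psh} to $u:=\log|f|$. We write $M:=-m(1)$, so that $u=-M+\re P+v$. For $|z|\le r_0$ we have $u\le C/b$, and hence $\re P\le C/b+|M|+|v|$. We integrate this over the points $\e^{\imag\theta}x$ with $|x|\le r_0$. Since $\re P$ has mean zero in $\theta$, it follows from \eqref{eq-v} that
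\[
|P|_*\le C(1/b+|M|+S).
\]
Consequently, $u(z)\le C(1/b+|M|+S)r^{5/2}$ for $|z|\le3r$ and $r\ge1$.

For $r\ge1$, let $Y_r(\theta)$ be the mean of $u(\e^{\imag\theta}x)$ over $2r\le|x|\le3r$. By Lemma \ref{lem-entire}(iv) and Jensen's inequality, $Y_r(\theta)+Y_r(\theta-\alpha)\le C$ for $0<\theta<\alpha$. So $\int_{-\alpha}^\alpha Y_r\,\diff\theta\le C$. The remaining angles $\alpha\le|\theta|\le\pi/2$ have total length $2b$, and there we use the pointwise bound on $u$. By the last assertion of Lemma \ref{lem-psh},
\[
m(r)\le C(1+b|M|+bS)\,r^{5/2},\qquad r\ge1.
\]
This gives both $S\le M^++C(1+b|M|+bS)$ and $M^-\le C(1+b|M|+bS)$. We add these inequalities, and absorb the terms $CbS$ and $CbM^-$ on the left. With $T:=1+M^+$, the result is
\begin{equation}
M\ge-C,\qquad S\le CT,\qquad|P|_*\le C(1/b+T).
\label{eq-T}
\end{equation}

\medskip
STEP 3: \emph{The Gaussian factor.} Write $P=\ell-Q+\imag Q'$, where $\ell$ is linear and $Q,Q'$ are quadratic forms with real coefficients. Then
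\[
\re P(\e^{\pm\imag\alpha/2}x)=\re\big(\e^{\pm\imag\alpha/2}\ell(x)\big)-cQ(x)\mp aQ'(x).
\]
Since $u^+\le|f|^2$, Lemma \ref{lem-entire}(ii) and \eqref{eq-v} show that the positive part of this function has integral at most $CT$ over $|x|\le1$. Also $c|Q|_*\le b|Q|_*\le CT$, by \eqref{eq-T}. Averaging the values at $x$ and $-x$ removes the linear term, and we get $\int_{|x|\le1}(\mp Q')^+\diff x\le CT$ for both signs. So $|Q'|_*\le CT$. It follows that the two real linear forms $\re(\e^{\pm\imag\alpha/2}\ell(x))$ have norm at most $CT$, and therefore $|\ell|_*\le CT$.

Put $g:=f\e^Q$. Then $\log|g|=-M+\re(\ell+\imag Q')+v$, so that
\begin{equation}
\log|g(z)|\le C-T+CT|z|\quad(|z|\le1),\qquad\int_{|x|\le1}\big|\log|g(x)|\big|\,\diff x\le CT.
\label{eq-g}
\end{equation}
Hence there is a constant $\eta\in(0,1/2)$ such that
\begin{equation}
|g(z)|\le C\e^{-T/2},\qquad|z|\le\eta.
\label{eq-small}
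\end{equation}

\medskip
STEP 4: \emph{A bound for $T$.} Fix $x$ with $|x|\le1$. The function $\lambda\mapsto f(\lambda x)$ is bounded by $H(ax)$ in the strip $|\im\lambda|\le1/2$. On the segment $\e^{\imag\pi/4}[0,\eta]$, we have $\re Q(\lambda x)=0$, so there it is bounded by $C\e^{-T/2}$. Let $\gamma>0$ be the harmonic measure at $\lambda=1$ of this segment in the slit strip. By the two-constants theorem,
\[
|f(x)|\le C\e^{-\gamma T/2}H(ax)^{1-\gamma}\le C\e^{-\gamma T/2}H(0)^{-\gamma}H(ax).
\]
We multiply by $|f(x)|$ and integrate. By \eqref{eq-mass}, $b^{n/2+k}\le C\e^{-\gamma T/2}H(0)^{-\gamma}$. In view of \eqref{eq-H0}, this means that $T\le C\log(1/b)$.

\medskip
STEP 5: \emph{A lower bound for $Q$.} On the shell $1/2\le|x|\le1$, we have
\[
\frac1b-Q(x)\le\log\big(|f(x)|H(ax)\big)-\log H(0)-\log|g(x)|.
\]
By \eqref{eq-H0}, \eqref{eq-g} and Step 4, the integral of $(1-bQ)^+$ over the shell is at most $Cb\log(1/b)$. By \eqref{eq-T}, the form $bQ$ has Lipschitz constant at most $C$ on the unit ball. For small $b$, it follows that $bQ\ge1/2$ on the unit sphere. In other words, $Q(x)\ge|x|^2/(2b)$.

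\medskip
STEP 6: \emph{Conclusion.} Let $p$ be the Taylor polynomial of $g$ at $0$ of degree $k-1$, so that $p\,\e^{-Q}\in\calG_k$. By \eqref{eq-small}, the coefficients of $p$ are bounded by $C$, and $|g(x)-p(x)|\le C|x|^k$ for $|x|\le\eta$. Thus
\[
\int_{|x|\le\eta}|f-p\,\e^{-Q}|^2\diff x\le C\int_{\R^n}|x|^{2k}\e^{-|x|^2/b}\diff x\le Cb^{n/2+k}.
\]
For $\eta\le|x|\le1$, we have $|f|\le b^{-C}\e^{-\eta^2/(2b)}$, by \eqref{eq-g} and Steps 4 and 5. Together with \eqref{eq-tail}, this shows that the integral of $|f|^2$ over $|x|\ge\eta$ is exponentially small in $1/b$. The same is true of $|p\,\e^{-Q}|^2$, by Step 5. Hence $\|f-p\,\e^{-Q}\|^2\le Cb^{n/2+k}$, as required.
\end{proof}

\end{document}
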